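\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Dm}{D^{\max}}

\begin{document}

\title{Quadratic Permutation Polynomial Interleavers of Largest Spread: A Lattice Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spread factor of an interleaver of length $N$ is at most $\lfloor\sqrt{2N}\rfloor$. Takeshita showed that non-linear quadratic permutation polynomials (QPPs) attain this bound when $N=2^{2k-1}$, $k\ge4$. All lengths and all non-linear QPPs that attain it are determined here. For every length admitting a non-linear QPP, the gap between $\sqrt{2N}$ and the largest spread of such a polynomial is determined to within a factor of four, and the largest spread itself is determined asymptotically. The gap is at most 24 for powers of two, $O(\ln^2N)$ for multiples of 8, and at most $(\ln N)^{1+o(1)}$ for multiples of 16. The last exponent is optimal. The main tool is a structure theorem that describes every non-linear QPP of spread larger than $\sqrt N$ and gives its exact spread from a reduced basis of a plane lattice.
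\end{abstract}

\section{Introduction}

Interleavers based on permutation polynomials over integer rings were introduced by Sun and Takeshita~\cite{sun}, and the quadratic ones are used in the turbo code of the LTE standard (see~\cite{rosnes}). In this paper, we study how large the spread factor of such an interleaver can be at a given length.

\subsection{Interleavers and Their Spread}

An interleaver of length $N$ is a permutation $f$ of $\Z_N$. Writing $|a|_N$ for the distance from $a$ to the nearest multiple of $N$, its {\em spread factor} is
\[
D(f)=\min_{i\ne j}\{|i-j|_N+|f(i)-f(j)|_N\}.
\]
Every interleaver has $D(f)\le\sqrt{2N}$~\cite{boutillon}, and hence $D(f)\le\lfloor\sqrt{2N}\rfloor$.

A quadratic permutation polynomial (QPP) is a polynomial $f_0+f_1x+f_2x^2$ that permutes $\Z_N$. It is {\em irreducible} if it does not agree, as a function, with a polynomial of first degree. This holds exactly when the degree of non-linearity $\zeta=N/\gcd(2f_2,N)$ exceeds 1~\cite{tak}. Let $\Dm(N)$ be the largest spread of an irreducible QPP of length $N$, and define the {\em gap}
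\[
\Gamma(N)=\sqrt{2N}-\Dm(N).
\]

\subsection{Known Maximum-Spread Interleavers}

For $N=2n^2$, the spread $\sqrt{2N}$ is reached by linear interleavers of Dolinar and Divsalar~\cite{dolinar} and by the dithered-diagonal interleavers of Crozier~\cite{crozier}. Takeshita~\cite[Theorem 2]{tak} proved that it is reached by
\begin{equation}
f(x)=(2^k-1)x+2^{k+1}x^2\pmod{2^{2k-1}},
\label{eq:tak}
\end{equation}
which is irreducible for $k\ge4$. He also computed $\Dm(N)$ for $N\le4096$ and observed that most values lie between $\sqrt N$ and $\sqrt{2N}$. The idea of arranging the points of an interleaver in diagonal stripes comes from~\cite{crozier,tak}.

Later work bounded the minimum distance of the resulting turbo codes~\cite{rosnes} and searched by computer among quadratic and cubic polynomials of largest spread~\cite{ttm,tt}. We know of no later theorem that extends (\ref{eq:tak}) to other lengths. Related extremal problems for unrestricted permutations have been solved for the non-cyclic spread~\cite{bevan} and for axis-parallel rectangles on the torus~\cite{be}.

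\subsection{The Largest Spread at Every Length}

We show that every irreducible QPP with $D>\sqrt N$ consists of parallel stripes, not necessarily diagonal, and we determine which stripes occur. This gives:
\begin{itemize}
\item all irreducible QPPs with $D=\lfloor\sqrt{2N}\rfloor$ (Theorem~\ref{th:class});
\item the gap $\Gamma(N)$ to within a factor of four at every length (Theorem~\ref{th:gap});
\item logarithmic upper and lower bounds on the gap (Theorem~\ref{th:log});
\item an asymptotic formula for $\Dm(N)$ over all lengths (Theorem~\ref{th:all}).
\end{itemize}

These theorems are stated in Section~\ref{sec:ms}. The lattice description behind them is developed in Section~\ref{sec:lattice}. Section~\ref{sec:nr} contains examples, and Section~\ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

\section{Maximum-Spread QPP Interleavers}
\label{sec:ms}

In this section, a normal form for QPPs is fixed and the results on the largest spread are stated. We write $\rad(N)$ for the product of the primes dividing $N$.

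\subsection{The Level of a QPP}

\begin{proposition}[\cite{sun,ryu}]
If $N\not\equiv2\pmod4$, then $f_1x+f_2x^2$ permutes $\Z_N$ if and only if $\gcd(f_1,N)=1$ and $\rad(N)\mid f_2$. If $N\equiv2\pmod4$, it does so if and only if $f_1+f_2$ is odd, $\gcd(f_1,N/2)=1$ and $\rad(N/2)\mid f_2$.
\label{prop:qpp}
\end{proposition}

The constant $f_0$ does not affect the spread. For even $N$, adding $(N/2)(x^2+x)$ does not change the function. We can therefore always arrange that $\gcd(f_1,N)=1$ and $\rad(N)\mid f_2$. Put
\[
m=\gcd(f_2,N),\qquad z=N/m.
\]
If $z\equiv2\pmod4$, then $4\mid N$, and the same addition makes $z$ odd while keeping both conditions. From now on, QPPs are taken in this {\em normal form}, with $z\not\equiv2\pmod4$.

We call $z$ the {\em level} of $f$. It equals $\zeta$ when $\zeta$ is odd and $2\zeta$ when $\zeta$ is even. The levels of irreducible QPPs of length $N$ are exactly the integers $z\ge3$ with $z\not\equiv2\pmod4$ and $z\rad(z)\mid N$. Thus irreducible QPPs exist exactly for the lengths in
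\[
\Q=\{N:\ 8\mid N,\text{ or }p^2\mid N\text{ for some odd prime }p\}.
\]

\subsection{All QPPs that Attain the Upper Bound}

\begin{theorem}
A function $f$ on $\Z_N$ is an irreducible QPP with $D(f)=\lfloor\sqrt{2N}\rfloor$ if and only if $N=GK$ with $|K-2G|\le2$ and
\begin{equation}
f(x)=f_0+\sigma x+K(h_1x+h_2x^2)\pmod N,
\label{eq:family}
\end{equation}
where
\[
\sigma=\pm1,\qquad \gcd\bigl(h_1(\sigma+Kh_1),G\bigr)=1,\qquad \rad(G)\mid h_2,\qquad G\nmid2h_2.
\]
Such an $f$ exists if and only if $N=GK$ with $G\in\Q$, $|K-2G|\le2$, and $K$ even if $G$ is even. In particular, $\Dm(N)=\sqrt{2N}$ if and only if $N=2G^2$ with $G\in\Q$.
\label{th:class}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:class}.
\end{IEEEproof}

The sequence (\ref{eq:tak}) is the case $G=2^{k-1}$, $K=2G$, $\sigma=-1$, $h_1=1$, $h_2=2$. Up to $X$, it covers on the order of $\ln X$ lengths, while Theorem~\ref{th:class} covers on the order of $\sqrt X$.

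The polynomial (\ref{eq:family}) has $\zeta=G/\gcd(2h_2,G)$. Hence $D=\sqrt{2N}$ forces $\zeta\le D/6$. Equality holds for $G=3^k$, $k\ge2$, and $h_2=3$. For comparison, (\ref{eq:tak}) has $\zeta=D/8$.

\subsection{The Gap at an Arbitrary Length}

\begin{definition}
A pair $(t,s)\ne(0,0)$ of non-negative integers is {\em $N$-admissible} if
\[
\gcd(t,s)=\gcd(t,N)=\gcd(s,N)=:G,
\]
and either $G$ is odd or $tsN/G^3$ is even. For $N\in\Q$, let
\[
W(N)=\max\ \min\left\{t+s,\ \frac{N}{\max(t,s)}\right\},
\]
where the maximum is over the $N$-admissible pairs with $G\in\Q$.
\end{definition}

The pair $(N,0)$ always qualifies, so $W(N)$ is defined.

\begin{theorem}
For every $N\in\Q$,
\[
\tfrac14\bigl(\sqrt{2N}-W(N)\bigr)\le\Gamma(N)\le\sqrt{2N}-W(N).
\]
If $\Dm(N)>\sqrt N$, then $\frac14$ can be replaced by $\frac13$.
\label{th:gap}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:gap}.
\end{IEEEproof}

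The gap is thus governed by the distance from $(\sqrt{N/2},\sqrt{N/2})$ to the nearest admissible pair with $G\in\Q$. Estimating this distance gives the next result. Here $C$ is an absolute constant, and $C_\eta$ depends only on $\eta>0$.

\begin{theorem}
Let $z\ge3$ be a level that occurs at length $N$, and let $q=z\rad(z)$.
\begin{enumerate}[(a)]
\item Some QPP of level $z$ has $D\ge\sqrt{2N}-Cq\ln^2N$. In particular, $\Gamma(N)=O(\ln^2N)$ for $8\mid N$.
\item If $q$ is odd or $2q\mid N$, some QPP of level $z$ has $D\ge\sqrt{2N}-C_\eta q(\ln N)^{1+\eta}$. In particular, $\Gamma(N)\le(\ln N)^{1+o(1)}$ for $16\mid N$.
\item There are infinitely many multiples $N$ of 16 with $\Gamma(N)>(\ln N)/65$.
\item $\Gamma(2^k)\le24$ for all $k\ge3$.
\end{enumerate}
\label{th:log}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:log}.
\end{IEEEproof}

\subsection{Lengths Not Divisible by Eight}

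At the remaining lengths, the answer depends on the smallest odd prime whose square divides $N$.

\begin{theorem}
Let $N\in\Q$ with $8\nmid N$, and let $p$ be the least odd prime with $p^2\mid N$.
\begin{enumerate}[(a)]
\item If $N\le2p^3$, then $0\le\sqrt{2N/p}-\Dm(N)\le C_\eta(\ln N)^{1+\eta}$.
\item If $2p^3\le N\le2p^4$, then $\Dm(N)=N/p^2$.
\item If $N\ge2p^4$, then $\sqrt{2N}/5\le W(N)\le\Dm(N)\le W(N)+\sqrt{2N/p}$. Moreover, $W(N)\sim\sqrt{2N}$ as $N/p^4\to\infty$.
\end{enumerate}
If we put $p=2$ when $8\mid N$, then as $N\to\infty$ through all of $\Q$,
\begin{equation}
\Dm(N)\sim\max\bigl\{W(N),\sqrt{2N/p}\bigr\}.
\label{eq:asym}
\end{equation}
\label{th:all}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:all}.
\end{IEEEproof}

\section{A Lattice View of QPP Interleavers}
\label{sec:lattice}

In this section, the spread of a QPP is expressed through a plane lattice. Throughout, $f=f_1x+f_2x^2$ is an irreducible QPP in normal form, $D=D(f)$, and $\|\cdot\|$ is the $L_1$ norm. We use Minkowski's theorem in the following form: a plane lattice of determinant $A$ has a nonzero vector $v$ with $\|v\|^2\le2A$.

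\subsection{The Difference Set}

Lift the interleaver to $F=\{(x,y)\in\Z^2:y\equiv f(x)\pmod N\}$, and let $\Delta=F-F$. Since $D\le N$, the spread $D$ is the least norm of a nonzero vector of $\Delta$. Both sets lie in the lattice
\[
M=\{(x,y)\in\Z^2:y\equiv f_1x\pmod m\},
\]
which has determinant $m$. For $w=(x,y)\in M$, put $x(w)=x$ and $u(w)=(y-f_1x)/m$. The map $w\mapsto(x(w),u(w))$ is an isomorphism from $M$ onto $\Z^2$. So $w$ is primitive in $M$ exactly when $\gcd(x(w),u(w))=1$.

\begin{proposition}
A vector of $M$ with coordinates $(x,u)$ lies in $\Delta$ if and only if
\begin{equation}
\gcd(2x,z)\mid u-x^2.
\label{eq:delta}
\end{equation}
\end{proposition}
\begin{IEEEproof}
Write $f_2=cm$, so that $\gcd(c,z)=1$. Then $F$ is the subset $u\equiv cx^2\pmod z$ of $M$. Hence $(x,u)$ is a difference exactly when $u\equiv c(x^2+2xx_0)\pmod z$ for some $x_0$, that is, when $\gcd(2x,z)\mid u-cx^2$. Finally, $\gcd(2x,z)$ divides $(c-1)x^2$, because $c$ is odd if $z$ is even.
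\end{IEEEproof}

\begin{definition}
A vector $w\in M$ is {\em good} if $\gcd(x(w),z)=1$ and, when $z$ is even, $u(w)$ is odd.
\end{definition}

By (\ref{eq:delta}), the good vectors are the members of $\Delta$ with $\gcd(x,z)=1$. In particular, they have norm at least $D$. All our upper bounds come from lines that carry many good vectors.

\begin{proposition}
Let $v=(a,b)\ne0$, $\lambda=\|v\|$ and $\beta=\bigl||a|-|b|\bigr|$. Consider one of the two lines $\det(v,w)=\pm A$, where $A>0$. Suppose that every segment $\{w+\tau v:0\le\tau\le J\}$ of this line contains a point of norm at least $D$. Then
\begin{equation}
D\le\max\left\{\frac{J\lambda}2,\ \frac{2A+J\lambda\beta}{\lambda+\beta}\right\}.
\label{eq:line}
\end{equation}
In particular, $\lambda D\le\max\{2A,A+J\lambda^2/2\}$, and $\lambda D\le2A$ if $D>J\lambda$.
\label{prop:line}
\end{proposition}
\begin{IEEEproof}
Apply $(x,y)\mapsto(x+y,x-y)$, which doubles areas and turns $\|\cdot\|$ into the maximum norm. After a symmetry of the square, $v=(\lambda,\beta)$. We call the resulting coordinates $(U,V)$ the {\em rotated coordinates}. Replacing the line by its negative if necessary, its equation is $\lambda V-\beta U=2A$.

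On the part $-D<U\le-D+J\lambda$ of the line, we have $-D<V\le(2A+\beta(J\lambda-D))/\lambda$. If (\ref{eq:line}) fails, then $U<D$ and $V<D$ on this part. A slightly shifted closed segment then lies in the open ball of radius $D$, a contradiction.

The last two claims hold because the second term in (\ref{eq:line}) is a weighted mean of $2A/\lambda$ and $J\lambda$, with weight at most $1/2$ on $J\lambda$.
\end{IEEEproof}

\subsection{Stripes}

\begin{definition}
A {\em stripe vector} of $f$ is a primitive vector $v=(a,b)$ of $M$ with $\rad(z)\mid a$. Its {\em period} is $(t,s)=(z|a|,z|b|)$. We write $T=\max(t,s)$ and $S=\min(t,s)$.
\end{definition}

\begin{proposition}
Let $v$ be a stripe vector, and let $v,v'$ be a basis of $M$.
\begin{enumerate}[(a)]
\item $kv\in\Delta$ if and only if $z\mid k$.
\item $v'+kv\in\Delta$ if and only if it is good. This holds for all $k$ when $z$ is odd, and for the $k$ of exactly one parity when $z$ is even.
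\item $\min\{T+S,N/T\}\le D\le T+S$.
\item If $D>\|v\|$, then
\begin{equation}
D\le\frac NT+\frac{T^2-S^2}{2\zeta T}.
\label{eq:upper}
\end{equation}
\end{enumerate}
\label{prop:stripe}
\end{proposition}
\begin{IEEEproof}
Every prime dividing $z$ divides $a$, and so divides neither $u(v)$ nor $x(v')$. This gives (b).

By (\ref{eq:delta}), $zM\subset\Delta$. Conversely, if $kv\in\Delta$, then $\gcd(ka,z)\mid k$. A prime with a smaller exponent in $k$ than in $z$ would have a larger exponent in $\gcd(ka,z)$ than in $k$. This gives (a).

We have $\|zv\|=T+S$. Any $w\in M$ not parallel to $v$ satisfies
\begin{equation}
m\le|\det(v,w)|\le\max(|a|,|b|)\,\|w\|,
\label{eq:det}
\end{equation}
so $\|w\|\ge N/T$. This gives (c).

For (d), apply (\ref{eq:line}) with $A=m$, $J=z/\zeta\le2$, $\lambda=(T+S)/z$ and $\beta=(T-S)/z$.
\end{IEEEproof}

The following structure theorem shows that a large spread can only come from stripes.

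\begin{theorem}
Let $v$ be a shortest nonzero vector of $M$, and let $v'$ be a shortest vector completing it to a basis.
\begin{enumerate}[(a)]
\item If $D>\sqrt N$, then $v$ is a stripe vector.
\item If $v$ is a stripe vector, then $D=\min\{z\|v\|,\mu^*\}$, where $\mu^*$ is the least norm of a good vector among $v'$, $v'+v$ and $v'-v$.
\end{enumerate}
\label{th:structure}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:structure}.
\end{IEEEproof}

\subsection{The Periods that Occur}

\begin{proposition}
Let $m\ge1$, and let $a,b\ge0$ be not both zero. The pair $(a,b)$ is $m$-admissible if and only if it is a primitive vector of the lattice $y\equiv f_1x\pmod m$ for some $f_1$ coprime to $m$.
\label{prop:adm}
\end{proposition}
\begin{IEEEproof}
The second condition says that $b=f_1a+um$ with $\gcd(f_1,m)=\gcd(u,a)=1$. It implies $\gcd(a,b)=\gcd(a,m)=\gcd(b,m)=:g$. Write $(a,b,m)=g(a',b',m')$, so that
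\begin{equation}
b'=f_1a'+um'.
\label{eq:bezout}
\end{equation}
If $g$ is even, then $f_1$ and $u$ are odd, so $a',b',m'$ are not all odd. Thus $(a,b)$ is admissible.

Conversely, let $(a,b)$ be admissible, so that $a',b',m'$ are pairwise coprime. The solutions of (\ref{eq:bezout}) form a family $(f_1^0+km',u^0-ka')$, $k\in\Z$, and each has $\gcd(f_1,m')=\gcd(u,a')=1$. It remains to make $f_1u$ coprime to $g$. A prime $p\mid g$ forbids at most two residues of $k$ modulo $p$. It forbids only one if $p\mid a'b'm'$, which is the case when $p=2$. The Chinese remainder theorem provides $k$.
\end{IEEEproof}

\begin{proposition}
Let $z\ge3$ and $z\not\equiv2\pmod4$. Some QPP of length $N$ and level $z$ has a stripe vector of period $(t,s)$ if and only if $(t,s)$ is $N$-admissible and $z\rad(z)\mid\gcd(t,s)$.
\label{prop:real}
\end{proposition}
\begin{IEEEproof}
Let $(a,b)$ be a stripe vector. Changing the sign of $f_1$ if necessary, Proposition~\ref{prop:adm} shows that $(|a|,|b|)$ is $m$-admissible. Since $\rad(z)$ divides $a$ and $m$, it divides $g=\gcd(a,b)$. Hence $g$ and $zg$ have the same parity, and the period is $N$-admissible with $z\rad(z)\mid zg$.

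Conversely, $(t/z,s/z)$ is $m$-admissible for $m=N/z$, and $\rad(m)=\rad(N)$. Take $f_1$ from Proposition~\ref{prop:adm} and $f=f_1x+mx^2$.
\end{IEEEproof}

\section{Numerical Results}
\label{sec:nr}

By Theorem~\ref{th:class}, the lengths below 1000 at which an irreducible QPP attains $\lfloor\sqrt{2N}\rfloor$ are
\[
112,\ 128,\ 144,\ 153,\ 162,\ 171,\ 180,\ 480,\ 512,\ 544,\ 612,\ 648,\ 684.
\]
Only 128 and 512 belong to (\ref{eq:tak}). Table~\ref{tab:new} lists some polynomials. The theorem also explains the polynomial $79x+800x^2\pmod{3200}$ found by search in~\cite{tak}, which has $G=40$.

\begin{table}[htbp]
\centering
\caption{QPPs with $D=\lfloor\sqrt{2N}\rfloor$ ($\sigma=-1$, $h_1=1$, $h_2=\rad(G)$)}
\label{tab:new}
\begin{tabular}{|r|r|r|c|c|c|}\hline
$N$&$G$&$K$&$f(x)$&$D$&$\zeta$\\\hline
112&8&14&$13x+28x^2$&14&2\\
153&9&17&$16x+51x^2$&17&3\\
162&9&18&$17x+54x^2$&18&3\\
480&16&30&$29x+60x^2$&30&4\\
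1250&25&50&$49x+250x^2$&50&5\\
1458&27&54&$53x+162x^2$&54&9\\
2112&32&66&$65x+132x^2$&64&8\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:old} applies Theorem~\ref{th:structure} to three optimal polynomials from~\cite[Table I]{tak}. All have level 4 and stripes that are not diagonal. The spreads agree with those reported there.

\begin{table}[htbp]
\centering
\caption{Spread factors obtained from a reduced basis}
\label{tab:old}
\begin{tabular}{|r|c|c|c|c|c|c|}\hline
$N$&$f(x)$&$v$&$v'$&$z\|v\|$&$\mu^*$&$D$\\\hline
1024&$123x+256x^2$&$(2,-10)$&$(25,3)$&48&34&34\\
1504&$183x+376x^2$&$(2,-10)$&$(37,3)$&48&46&46\\
4096&$173x+1024x^2$&$(6,14)$&$(-71,5)$&80&84&80\\\hline
\end{tabular}
\end{table}

\section{Conclusions}
\label{sec:concl}

The irreducible QPPs that attain the spread bound were classified. At all other lengths, the gap to the bound was determined to within a constant factor and the largest spread asymptotically. These results concern the spread alone and do not predict error rates.

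We do not have a closed formula for $\Dm(N)$ at every length. For multiples of 16, it is open whether $(\ln N)^{1+o(1)}$ can be sharpened to $O(\ln N)$. For general $N\equiv8\pmod{16}$, we prove only the exponent 2, which comes from Jacobsthal's problem. The bound for that problem announced in~\cite{openai} would replace $O(\ln^2N)$ by $o((\ln N/\ln\ln N)^2)$; our proofs do not use it.

\appendices

\section{Proof of Theorem~\ref{th:structure}}
\label{app:structure}

Let $\lambda=\|v\|$, so that $\lambda^2\le2m$.

\subsection{Part (a)}

Write $x=x(v)$ and $u=u(v)$. Factor $z=z'z''$, where $z''$ is the largest divisor of $z$ coprime to $x$. Suppose that $D^2>N=zm$ but $z''>1$. Then $z''\ge3$ and $z''\not\equiv2\pmod4$.

Let $j$ be the largest difference between consecutive integers coprime to $z''$. The residues $\pm1$ are coprime to $z''$. So are $(z''\pm1)/2$ when $z''$ is odd, and $z''/2\pm1$ when $4\mid z''$. Hence
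\begin{equation}
2\le j\le\max\{2,(z''-3)/2\}.
\label{eq:j}
\end{equation}
Define $\kappa$, $i$ and $J$ as follows.
\begin{center}
\begin{tabular}{|c|l|c|c|c|}\hline
Case&Condition&$\kappa$&$i$&$J$\\\hline
1&$z$ odd&$z'$&1&$j$\\
2&$z'$ even&$z'$&1&$2j$\\
3&$z''$ even, $u$ odd&$z'$&2&$j$\\
4&$z''$ even, $u$ even&$2z'$&1&$j$\\\hline
\end{tabular}
\end{center}
In the four cases, $\gcd(2\kappa x,z)$ equals $z'$, $z'$, $2z'$ and $4z'$, respectively, and it divides $\kappa u-\kappa^2x^2$. Thus $\kappa v\in\Delta$ and $D\le\kappa\lambda$.

We claim that any $J$ consecutive values of $k$ include one for which $iv'+kv$ is good. The first coordinate $ix(v')+kx$ is always coprime to $z'$. Since $x$ is invertible modulo $z''$, it is coprime to $z''$ for $k$ in a translate of the set of integers coprime to $z''$. This settles Case 1. In the other cases, $iu(v')+ku$ must also be odd.
\begin{itemize}
\item In Case 2, $u$ is odd, so this fixes the parity of $k$. As $z''$ is odd, the largest difference becomes $2j$.
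\item In Case 3, coprimality to $z''$ forces $k$ to be odd, which suffices.
\item In Case 4, $u(v')$ is odd, so the condition always holds.
\end{itemize}

Proposition~\ref{prop:line} with $A=im$ now gives
\begin{equation}
\lambda D\le(i+J)m,\qquad\text{and so}\qquad D^2\le\kappa(i+J)m.
\label{eq:prod}
\end{equation}
By (\ref{eq:j}), we have $\kappa(i+J)\le z$, a contradiction, except in two situations: Case 2 with $z''=3$ and $J=4$, and Case 4 with $z''=4$ and $J=2$.

In both, $i=1$ and $2\kappa\le z$. If $D>J\lambda$, then $\lambda D\le2m$ and $D^2\le2\kappa m\le N$. Hence $D\le J\lambda$, and (\ref{eq:prod}) gives $zm<D^2\le J(1+J)m$. This leaves $z=4$ in Case 4 and $z=12$ in Case 2.

{\em The case $z=4$.} Here $D\le2\lambda$. The sublattice $u(w)\equiv x(w)\pmod2$ of $M$ has determinant $2m$. Its nonzero vectors are good or lie in $2M$, so they have norm at least $D$. Minkowski's theorem gives $D^2\le4m=N$, a contradiction.

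{\em The case $z=12$.} Here $D\le4\lambda$ and $D^2>6\lambda^2$, so $D/4\le\lambda<D/2$. In rotated coordinates, $v=(\lambda,\beta)$. Replacing $v'$ by some $\pm v'+kv$, we may assume that
\[
v'=(-\gamma,V),\qquad0\le\gamma<\lambda,\qquad\lambda V+\beta\gamma=2m.
\]
Then $V>-\lambda$, and $\|v'\|\ge\lambda$ forces $V\ge\lambda$.

Any four consecutive vectors $v'+kv=(k\lambda-\gamma,V+k\beta)$ include one of norm at least $D$. The range $-1\le k\le2$ gives $V+2\beta\ge D$. The range $-2\le k\le1$ gives $V+\beta\ge D$ or $\gamma\ge D-2\lambda$. In the first alternative,
\[
2m\ge\lambda V\ge\lambda(D-\lambda)\ge\tfrac3{16}D^2.
\]
In the second, $2m\ge\lambda V+\frac12(D-V)(D-2\lambda)$. The coefficient of $V$ here is $2\lambda-D/2\ge0$, so $V\ge\lambda$ gives
\[
2m\ge2\lambda^2-\tfrac32\lambda D+\tfrac12D^2\ge\tfrac7{32}D^2.
\]
Either way $D^2<12m=N$, a contradiction.

\subsection{Part (b)}

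Let $\mu=\|v'\|\ge\lambda$. The function $k\mapsto\|v'+kv\|$ is convex, and its minimum over $\Z$ is at $k=0$. By Proposition~\ref{prop:stripe}, the least norm of a nonzero vector of $\Delta$ is therefore $z\lambda$ on $\Z v$ and $\mu^*$ on $v'+\Z v$.

It remains to show that $w=iv'+kv\in\Delta$ with $i\ge2$ has $\|w\|\ge\mu^*$. Writing $w=i(v'+k_0v)+rv$ with $|r|\le\lfloor i/2\rfloor$ gives $\|w\|\ge\lceil i/2\rceil\mu$. This suffices if $v'$ is good. Otherwise $z$ is even and $\mu^*\le\mu+\lambda\le2\mu$, so only $i=2$ is left. Then $x(w)$ is even, and (\ref{eq:delta}) forces $u(w)$ to be even. As $u(v)$ is odd, $k$ is even, and $\|w\|\ge2\mu$.

\section{Proof of Theorem~\ref{th:gap}}
\label{app:gap}

Take an admissible pair with $G\in\Q$. Choose $z=4$ if $8\mid G$, and otherwise an odd prime $z$ with $z^2\mid G$. Propositions~\ref{prop:real} and~\ref{prop:stripe}(c) give $\Dm(N)\ge W(N)$.

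Put $R=\sqrt{2N}$. If $\Dm(N)\le\sqrt N$, then $\Gamma(N)\ge(1-2^{-1/2})R>R/4$, and we are done. So let $f$ be any irreducible QPP with $D>\sqrt N$. A shortest vector $v$ is a stripe vector by Theorem~\ref{th:structure}. Its period is admissible with $G\in\Q$ by Proposition~\ref{prop:real}. Since $T+S\ge D$, it suffices to prove that $y=N/T$ satisfies
\begin{equation}
R-y\le3(R-D).
\label{eq:three}
\end{equation}

As $\|v\|^2\le2m<N$, the bound (\ref{eq:upper}) applies and gives $D\le y+T/(2\zeta)$. Also $\zeta\ge2$ and $T^2\le z^2\|v\|^2\le2zN\le4\zeta N$. Therefore
\[
D\le y+\min\{R^2/(8y),\,2y\}.
\]
If $y\le R/4$, then $3D-y\le8y\le2R$. If $R/4\le y\le3R/4$, then $3D-y\le2y+3R^2/(8y)\le2R$. In both ranges this is (\ref{eq:three}).

If $y\ge3R/4$, then $T\le2R/3<D$. Thus $S\ge D-T>0$ and $T^2-S^2\le D(2T-D)$. Now (\ref{eq:upper}) with $\zeta\ge2$ gives $2TD+D^2\le4N$. With $\xi=D/R\le1$, this reads $y/R\ge\xi/(2-\xi^2)$. Hence
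\[
1-\frac yR\le\frac{(1-\xi)(2+\xi)}{2-\xi^2}\le3(1-\xi),
\]
which is again (\ref{eq:three}).

\section{Proof of Theorem~\ref{th:class}}
\label{app:class}

{\em Sufficiency.} This direction adapts the stripe argument of~\cite{tak}. By Proposition~\ref{prop:qpp}, (\ref{eq:family}) is a QPP and $h(x)=h_1x+h_2x^2$ permutes $\Z_G$. The QPP is irreducible because $G\nmid2h_2$.

Let $(x,y)$ be the difference of two distinct lifted points, with first coordinates $x_1$ and $x_2$. Then
\[
y-\sigma x\equiv K\bigl(h(x_1)-h(x_2)\bigr)\pmod{GK}.
\]
If $y\ne\sigma x$, then $|x|+|y|\ge|y-\sigma x|\ge K$. If $y=\sigma x$, then $h(x_1)\equiv h(x_2)\pmod G$, so $G\mid x$ and $|x|+|y|\ge2G$. Hence $D\ge d:=\min\{2G,K\}$. Since
\begin{equation}
2N=d\,(d+|K-2G|),
\label{eq:d}
\end{equation}
we have $d=\lfloor\sqrt{2N}\rfloor$.

{\em Necessity.} Let $R=\sqrt{2N}$ and $D=\lfloor R\rfloor$. As $N\ge8$, we have $D>R-1>\sqrt N$, so every shortest vector $v$ is a stripe vector. This rules out $N=8$ and $N=9$, where $m\le3$ and one of $(1,\pm1)$ is a shortest vector. So $N\ge16$ and $R>5.6$.

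By (\ref{eq:three}), $N/T>R-3$. Together with $T+S\ge D>R-1$, this gives
\[
T-S=2T-(T+S)<\frac{R^2}{R-3}-R+1=4+\frac9{R-3}<8.
\]
But $G=\gcd(T,S)$ lies in $\Q$, so $G\ge8$. Hence $T=S=G$, and $N=GK$ for an integer $K$ by admissibility.

Proposition~\ref{prop:stripe}(c) and (d) now give $D=d=\min\{2G,K\}$. Since $2N<(d+1)^2$, equation (\ref{eq:d}) forces $|K-2G|\le2$.

Up to sign, $v=(g,\sigma g)$ with $G=zg$, $m=gK$ and $\rad(G)=\rad(g)$. From $\sigma g=f_1g+u(v)m$ we get $f_1=\sigma+Kh_1$, where $h_1=-u(v)$ is coprime to $g$. Also $f_2=Kh_2$ with $g\mid h_2$. The remaining conditions follow from $\gcd(f_1,N)=1$ and $N\nmid2f_2$.

{\em Existence.} A suitable $h_2$ exists exactly when $G\nmid2\rad(G)$, that is, when $G\in\Q$. Each prime $p\mid G$ forbids at most two residues of $h_1$. It forbids all residues exactly when $p=2$ and $K$ is odd. Finally, by (\ref{eq:d}), $d=\sqrt{2N}$ exactly when $K=2G$.

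\section{Proof of Theorem~\ref{th:log}}
\label{app:log}

Besides the prime number theorem and Mertens' estimates, we use two results from sieve theory.
\begin{itemize}
\item Iwaniec's bound~\cite{iwaniec}: for an absolute constant $C'$ and every integer $K\ge1$, any $C'\ln^2(2K)$ or more consecutive integers include one coprime to $K$.
\item The fundamental lemma~\cite[Theorem 2.5]{hr}: call an integer {\em $Z$-rough} if it has no prime factor $\le Z$. As $\ln L/\ln Z\to\infty$, an interval of length $L$ contains $(1+o(1))L\prod_{p\le Z}(1-1/p)$ such integers, uniformly in its position.
\end{itemize}

Iwaniec's bound is too weak for part (b). There we look instead for two integers that have the same common factor with $K$, using a double count in the manner of Chebyshev.

\begin{proposition}
Fix $0<\eta<1$. Let $Y$ be sufficiently large and $1\le K\le e^Y$. Then any $H=\lceil Y^{1+\eta}\rceil$ consecutive positive integers include odd $a,b$ with $\gcd(a,b)=\gcd(a,K)=\gcd(b,K)$.
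\label{prop:sieve}
\end{proposition}
\begin{IEEEproof}
Suppose not. Let $Z=\lceil\ln^4H\rceil$ and $\theta=\prod_{p\le Z}(1-1/p)$, which has order $1/\ln\ln H$. Let $B$ be the set of $Z$-rough integers in the interval, so that $|B|\sim\theta H$. We estimate $\Sigma=\sum_{a\in B}\ln\gcd(a,K)$ in two ways.

An interval of any length $L$ contains at most $(1+o(1))\theta L+2Y^{\eta/2}$ rough integers. This is the fundamental lemma if $L\ge Y^{\eta/2}$, and it is trivial otherwise. Applying it to the quotients $a/p^e$ gives
\[
\Sigma=\sum_{p^e\mid K,\ e\ge1}\ln p\cdot\#\{a\in B:p^e\mid a\}
\le(1+o(1))\theta H\sum_{p\mid K}\frac{\ln p}{p-1}+2Y^{1+\eta/2}.
\]
In the last sum, the primes $p\le Y$ contribute at most $\ln Y+O(1)$, and the others at most $\ln K/(Y-1)=O(1)$. Hence
\begin{equation}
\Sigma\le(1+o(1))\theta H\ln Y.
\label{eq:sigma}
\end{equation}

Next, let $k_g$ count the $a\in B$ with $\gcd(a,K)=g$. Their quotients $a/g$ lie in an interval of length $L=H/g$. By assumption, any two distinct quotients share a prime factor $\ell$, and necessarily $Z<\ell\le L$. Thus
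\[
k_g(k_g-1)\le\sum_{Z<\ell\le L}\frac L\ell\left(\frac L\ell+1\right)\le\frac{2L^2}Z,
\]
so $k_g\le1+2H/(g\ln^2H)$. The sum of $k_g$ over $g\le H/\ln H$ is therefore $O(H/\ln H)=o(\theta H)$. It follows that
\[
\Sigma\ge(1-o(1))\theta H\ln(H/\ln H)=(1+\eta-o(1))\theta H\ln Y,
\]
which contradicts (\ref{eq:sigma}).
\end{IEEEproof}

Put $n=\sqrt{N/2}$ and $K=N/q$. Note that $N/T\ge4n-2T$ for all $T>0$. By Propositions~\ref{prop:real} and~\ref{prop:stripe}(c), an admissible pair $(qa,qb)$ with $a,b\in[n/q,n/q+E]$ gives a QPP of level $z$ with
\[
D\ge\sqrt{2N}-2qE.
\]

{\em Part (a).} Let $a\ge n/q$ be the least integer that is coprime to $K$ and, if $K$ is odd, even. Let $b\ge n/q$ be the least integer coprime to $aK$. Then $(qa,qb)$ is admissible, because $abK$ is even. Iwaniec's bound, applied to $a$ (or to $a/2$) and then to $b$, allows $E=O(\ln^2N)$.

{\em Part (b).} Proposition~\ref{prop:sieve} gives odd $a,b$ with $E=O_\eta((\ln N)^{1+\eta})$. Here $G=qg$, where $g=\gcd(a,b)$ is odd. If $q$ is odd, so is $G$. If $2q\mid N$, then $N/G$ is even. In both cases the pair is admissible.

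{\em Part (c).} For a large integer $H$, let $L=\lcm(1,\ldots,4H)$ and $N=2L(L+6H)$. Then $16\mid N$, $\ln N\sim8H$ and $n=L+3H-o(1)$.

Suppose that an admissible pair has $\min\{T+S,N/T\}\ge2n-H/2$. Then
\[
n-3H/4-o(1)\le S\le T\le n+H/4+o(1).
\]
So $T=L+i$ with $2H<i<4H$, and $T-S<i$. Since $i\mid L$, it divides $G=\gcd(T,N)$, which in turn divides $T-S$. Hence $T=S=G$ and $T\mid N$. This is impossible, because
\[
N\equiv-2i(6H-i)\pmod T\qquad\text{and}\qquad0<2i(6H-i)\le18H^2<T.
\]
Therefore $\sqrt{2N}-W(N)>H/2$. Theorem~\ref{th:gap} gives $\Gamma(N)>H/8\sim(\ln N)/64$.

{\em Part (d).} For $k\le8$ we have $\sqrt{2N}<24$. For $k\ge9$, choose $T\equiv8\pmod{16}$ in $[n-4,n+12)$ and put $S=T-16>0$. This pair is admissible with $G=8$, and both $T+S$ and $N/T$ are at least $2n-24$.

\section{Proof of Theorem~\ref{th:all}}
\label{app:all}

{\em Upper bounds.} Since $8\nmid N$, every level is odd. Condition (\ref{eq:delta}) then says that $\gcd(x,z)\mid u$, so
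\[
\Delta=\bigcup_{k\in\Z}\{(x,y):y\equiv(f_1+km)x\pmod N\}.
\]
For a prime $\ell\mid z$, passing to $f_1x+(N/\ell)x^2$ can only shrink this set. Hence $\Dm(N)$ is attained by some $f$ of prime level $\ell\ge p$.

Let $v$ be a shortest vector for this $f$, with norm $\lambda\le\sqrt{2m}\le\sqrt{2N/p}$. Suppose that $D>\sqrt{2N/p}$. Then $v$ is not good, so it is a stripe vector, and $\ell$ divides both its coordinates. Neither coordinate is zero, since a nonzero vector of $M$ on an axis has norm at least $m>\sqrt{2m}$. So $\lambda\ge2\ell$.

Proposition~\ref{prop:line} with $A=m$ and $J=1$ gives $D\le2m/\lambda\le N/p^2$. Proposition~\ref{prop:stripe} gives $D\le\min\{T+S,N/T+T/(2\ell)\}\le W(N)+\lambda/2$. Thus, in all cases,
\begin{equation}
\Dm(N)\le\max\bigl\{\sqrt{2N/p},N/p^2\bigr\},\qquad
\Dm(N)\le W(N)+\sqrt{2N/p}.
\label{eq:both}
\end{equation}
Since $N/p^2\le\sqrt{2N/p}$ exactly when $N\le2p^3$, this proves the upper bounds in (a), (b) and (c).

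{\em Lower bound in (a).} Let $m=N/p$. Proposition~\ref{prop:sieve} gives an $m$-admissible pair $(a,b)$ whose entries are at least $\sqrt{m/2}$ and exceed it by $O_\eta((\ln N)^{1+\eta})$. Take $f_1$ from Proposition~\ref{prop:adm} and $f=f_1x+mx^2$, which has level $p$. By (\ref{eq:det}), every nonzero vector of $M\supset\Delta$ has norm at least
\[
\min\{a+b,\ m/\max(a,b)\}\ge\sqrt{2m}-O_\eta\bigl((\ln N)^{1+\eta}\bigr).
\]

{\em Lower bound in (b).} The pair $(p^2,p^2)$ is admissible. So $\Dm(N)\ge W(N)\ge N/p^2$ whenever $N\le2p^4$.

{\em Lower bound in (c).} Let $X=\sqrt{N/2}/p^2\ge1$, and let $\ell_1<\ell_2$ be the two smallest odd primes that are at least $X$. If some $\ell_i$ divides $N/p^2$, then $(p^2\ell_i,p^2\ell_i)$ is admissible. Otherwise $(p^2\ell_1,p^2\ell_2)$ is admissible. Hence
\[
W(N)\ge\sqrt{2N}\,X/\ell_2.
\]
Bertrand's postulate gives $\ell_2\le5X$, and the prime number theorem gives $\ell_2\sim X$ as $X\to\infty$.

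{\em Formula (\ref{eq:asym}).} For $8\mid N$, both sides are asymptotic to $\sqrt{2N}$ by Theorems~\ref{th:gap} and~\ref{th:log}(a). Now let $8\nmid N$. For $N\le2p^4$, the formula follows from (\ref{eq:both}) and the lower bounds in (a) and (b), because $\sqrt{2N/p}\ge N^{1/4}$. For $N\ge2p^4$, part (c) gives
\[
1\le\frac{\Dm(N)}{W(N)}\le\min\left\{\frac{\ell_2}X,\ 1+\frac5{\sqrt p}\right\},
\qquad
\frac{\sqrt{2N/p}}{W(N)}\le\frac{\ell_2}{X\sqrt p}.
\]
Since $N=2X^2p^4$, we have $\max\{X,p\}\to\infty$. The first ratio therefore tends to 1, and the second is eventually smaller than 1.

\begin{thebibliography}{99}

\bibitem{sun} J. Sun and O. Y. Takeshita, ``Interleavers for turbo codes using permutation polynomials over integer rings,'' {\em IEEE Trans. Inf. Theory}, vol. 51, no. 1, pp. 101--119, 2005.

\bibitem{rosnes} E. Rosnes, ``Further results on quadratic permutation polynomial-based interleavers for turbo codes,'' arXiv:1102.5275, 2011.

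\bibitem{boutillon} E. Boutillon and D. Gnaedig, ``Maximum spread of $D$-dimensional multiple turbo codes,'' {\em IEEE Trans. Commun.}, vol. 53, no. 8, 2005.

\bibitem{tak} O. Y. Takeshita, ``Permutation polynomial interleavers: An algebraic-geometric perspective,'' {\em IEEE Trans. Inf. Theory}, vol. 53, no. 6, pp. 2116--2132, 2007. Numbering follows arXiv:cs/0601048.

\bibitem{dolinar} S. Dolinar and D. Divsalar, ``Weight distributions for turbo codes using random and nonrandom permutations,'' JPL TDA Progress Report 42-122, 1995.

\bibitem{crozier} S. Crozier, ``New high-spread high-distance interleavers for turbo-codes,'' in {\em Proc. 20th Biennial Symp. Communications}, Kingston, Canada, 2000.

\bibitem{ttm} L. Trifina, D. T\u{a}rniceriu, and V. Munteanu, ``Improved QPP interleavers for LTE standard,'' arXiv:1103.3794, 2011.

\bibitem{tt} L. Trifina and D. T\u{a}rniceriu, ``Analysis of cubic permutation polynomials for turbo codes,'' arXiv:1106.1953, 2011.

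\bibitem{bevan} D. Bevan, C. Homberger, and B. E. Tenner, ``Prolific permutations and permuted packings: Downsets containing many large patterns,'' arXiv:1608.06931, 2016.

\bibitem{be} S. R. Blackburn and T. Etzion, ``Permutations that separate close elements, and rectangle packings in the torus,'' arXiv:2306.03685, 2023.

\bibitem{ryu} J. Ryu and O. Y. Takeshita, ``On quadratic inverses for quadratic permutation polynomials over integer rings,'' {\em IEEE Trans. Inf. Theory}, vol. 52, no. 3, 2006.

\bibitem{openai} OpenAI, ``A quadratic bound for Jacobsthal's function,'' preprint, Sept. 2026, github.com/openai/math.

\bibitem{iwaniec} H. Iwaniec, ``On the problem of Jacobsthal,'' {\em Demonstratio Math.}, vol. 11, no. 1, pp. 225--231, 1978.

\bibitem{hr} H. Halberstam and H.-E. Richert, {\em Sieve Methods}. London: Academic Press, 1974.

\end{thebibliography}

\end{document}
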